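\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Time-Delayed Feedback Control Design for Any Number of Unstable Floquet Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct constant control matrices for conventional time-delayed feedback and prove that they stabilize periodic orbits with any number of unstable Floquet multipliers, of any size. The design uses strongly damped modes. Parabolic equations always have such modes, and an ordinary differential equation acquires them when finitely many passive variables are appended. For this class we give a necessary and sufficient condition for a stabilizing matrix to exist. Every hyperbolic orbit satisfies it unless its linearization has a half-period symmetry, and this exception cannot be removed. In particular, every hyperbolic periodic orbit of the Navier--Stokes equations can be stabilized with one delay and a constant gain of finite rank.
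\end{abstract}

\maketitle

Unstable periodic orbits (UPOs) organize chaotic and turbulent motion, and their stabilization has been studied intensively since Ref.~\cite{ogy90}. The time-delayed feedback control (TDFC) of Pyragas \cite{pyr92} applies a force proportional to the difference between the present state and the state one period earlier. In its conventional form it needs only a delay line and a constant control matrix.

The hard case is an orbit with an odd number $m$ of real Floquet multipliers (FMs) larger than one. Nakajima \cite{nak97} showed that TDFC then fails in forced systems. Fiedler et al.\ \cite{fied07} found that it can succeed in autonomous systems near a subcritical Hopf bifurcation (see also \cite{brown11}). Necessary conditions for the autonomous case are due to Hooton and Amann \cite{hoo12} and to de Wolff and Schneider \cite{wolff21}. Far from bifurcations, Pyragas and Novi\v{c}enko \cite{pn13} proposed a recipe for $m=1$, based on a relation between TDFC and proportional feedback control (PFC) \cite{pyr02}. It follows only some Floquet branches, so its output must be tested separately, and it does not tell whether a stabilizing matrix exists.

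Later general results use a different controller. Sieber \cite{sieber16} proved generic stabilizability with a single input for the extended TDFC of Ref.~\cite{soc94}, using a pulsed gain synchronized with the orbit. Act-and-wait schemes also switch the gain \cite{act18}. To our knowledge, no theorem provides a constant matrix for the conventional scheme when the Floquet spectrum is arbitrary. Recent applications to fluid flows name the odd number limitation as an outstanding obstacle \cite{lucas22,yasuda24}.

In this letter we solve the constant-matrix problem for systems with arbitrarily strongly damped modes. We show that these modes, driven through a suitable matrix, act as a bank of extended TDFC filters with widely separated memory times. We build on the PFC relation \cite{pyr02,pn13} and on the long-memory limit used in \cite{sieber16}. Auxiliary variables have served earlier in an unstable controller \cite{pyr01} and in the control of maps \cite{yam01}, and our use of fast modes resembles parallel feedforward compensation \cite{barkana87}. For parabolic equations, however, we add no variables.

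Let $H$ be a real Hilbert space with orthonormal basis $e_1,e_2,\dots$, and let $\Gamma e_i=\gamma_ie_i$ with $1\le\gamma_1\le\gamma_2\le\dots\to\infty$. We study
\begin{equation}
\dot x=-\Gamma x+f(x)+K[x(t-T)-x(t)].
\label{dfc}
\end{equation}
Here $f:D(\Gamma^\alpha)\to H$ is $C^2$ for some $\alpha\in[1/2,1)$, and the free system has a periodic orbit $\xi(t)$ of minimal period $T$. We assume that $A(t)=Df(\xi(t))$ is bounded from $D(\Gamma^{1/2})$ to $H$, that its symmetric part $S(t)$ is bounded on $H$, and that both are norm continuous in $t$. The formal adjoint $A^*=2S-A$ then has the same properties as $A$. A \emph{gain} is a bounded real operator on $H$. We call a gain $K$ a \emph{matrix} if $K=P_nKP_n$ for some $n$, where $P_n$ projects onto $e_1,\dots,e_n$. A gain \emph{stabilizes} $\xi$ if the trivial FM of (\ref{dfc}) is algebraically simple and all other FMs lie inside the unit circle. This is the usual criterion for local exponential orbital stability \cite{books}.

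Let $X$ be the complexified space of square integrable $T$-periodic functions with values in $H$, with $\langle u,v\rangle=T^{-1}\int_0^T(u,v)\,dt$. Let $Y$ be the subspace with norm $\|u\|_Y=\|\Gamma^{1/2}u\|$, and let $W=\{u\in X:\dot u,\Gamma u\in X\}$. In the basis $e^{\ii j\omega t}e_i$, $\omega=2\pi/T$, one sees that $\partial_t+\Gamma:W\to X$ is invertible and that $W$ embeds compactly in $Y$. Put
\begin{equation}
L=\partial_t+\Gamma-A(t).
\end{equation}
For bounded $Q:Y\to X$, the operator $L+Q$ is Fredholm of index zero. It is therefore either invertible or \emph{singular}, i.e., has a null vector. For $\re\lambda>0$ the norm of $(\partial_t+\Gamma+\lambda)^{-1}:X\to Y$ is at most $(4\re\lambda)^{-1/2}$. Hence $L+\lambda+Q$ can be singular only if
\begin{equation}
4\re\lambda\le\|A-Q\|^2_{Y\to X}.
\label{bound}
\end{equation}

A Floquet solution $e^{\lambda t}u(t)$ of the linearization of (\ref{dfc}) satisfies
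\begin{equation}
[L+\lambda+g(\lambda)K]u=0,\qquad g(\lambda)=1-e^{-\lambda T}.
\label{floq}
\end{equation}
The FMs on or outside the unit circle correspond to the half-strip $\Omega=\{\re\lambda\ge0,\ |\operatorname{Im}\lambda|\le\pi/T\}$. There $\re g\ge0$ and $|g|\le2$, and $g$ vanishes only at $\lambda=0$. At that point (\ref{floq}) does not contain $K$, so stabilization requires \cite{wolff21}
\begin{equation}
\ker L=\operatorname{span}\dot\xi .
\label{ker}
\end{equation}
Assume (\ref{ker}), and let the real function $\rho$ span the orthogonal complement of the range of $L$. Since $|\langle\rho,(\partial_t+\Gamma)u\rangle|\le{\rm const}\,\|u\|_Y$, expansion in the basis gives $\rho\in Y$. A generalized Floquet solution $t\dot\xi+u(t)$ exists precisely when $Lu=-(I+TK)\dot\xi$ is solvable. Thus $K$ stabilizes $\xi$ if and only if (\ref{floq}) has only the zero solution for every $\lambda\in\Omega\setminus\{0\}$ and
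\begin{equation}
\beta(K)\equiv\langle\rho,(I+TK)\dot\xi\rangle\ne0 .
\label{beta}
\end{equation}
When $\langle\rho,\dot\xi\rangle=1$, the function $\rho$ is the phase response curve, and $\beta=1+\sum_{il}K_{il}C_{il}$ is the factor of Refs.~\cite{hoo12,pn13}, with
\begin{equation}
C_{il}=\int_0^T\rho_i(t)\dot\xi_l(t)\,dt .
\end{equation}

Replacing the control force by $G[\xi(t)-x(t)]$ gives the PFC system. Its Floquet exponents are the $\lambda$ for which $L+\lambda+G$ is singular. We call $G$ \emph{regular} if $L+G$ is invertible, i.e., if no FM of the PFC system equals one. A norm continuous path of gains $G(s)$, $0\le s\le1$, is \emph{admissible} if

(a) $G(0)=0$, $G'(0)$ exists, and $\langle\rho,G'(0)\dot\xi\rangle\ne0$;

(b) $G(s)$ is regular for $s>0$;

(c) $L+\lambda+G(1)$ is invertible for all $\lambda\in\Omega$.

\noindent Such a path leads from the free system to a stable PFC system, and no FM returns to $+1$ on the way. The FMs may cross the unit circle anywhere else. Our two results are as follows.

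\smallskip
(I) \emph{A stabilizing gain exists if and only if (\ref{ker}) holds and there is an admissible path. In that case the matrix (\ref{K}) below is stabilizing.}

\smallskip
(II) \emph{Suppose that $A(t+T/2)-A(t)$ is not a multiple of the identity for at least one $t$. Then a stabilizing matrix exists if and only if (\ref{ker}) holds and some $C_{il}$ is nonzero. In particular, it exists whenever the trivial FM of the free orbit is algebraically simple, whatever the other FMs are.}
\smallskip

The proofs repeatedly use a \emph{limit principle}. Write $Q_\nu\rightsquigarrow Q$ if the operators $Q_\nu:Y\to X$ are uniformly bounded and $Q_\nu y_\nu\to Qy$ weakly in $X$ whenever $y_\nu\to y$ in $Y$. Suppose also that $L+\tau_\nu Q_\nu$ is singular for complex numbers $0\ne\tau_\nu\to\tau$. Then
\begin{equation}
\begin{cases}
L+\tau Q\ \text{is singular}&\text{if }\tau\ne0,\\
\langle\rho,Q\dot\xi\rangle=0&\text{if }\tau=0.
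\end{cases}
\label{lim}
\end{equation}
To see this, take null vectors with $\|y_\nu\|_Y=1$. The equation bounds them in $W$, so a subsequence converges in $Y$, and weakly in $W$, to a null vector $y\ne0$ of $L+\tau Q$. If $\tau=0$, then $y$ is a multiple of $\dot\xi$, and we pass to the limit in $\langle\rho,Q_\nu y_\nu\rangle=-\tau_\nu^{-1}\langle\rho,Ly_\nu\rangle=0$. Below we pass to convergent subsequences without comment.

We begin with necessity in (I). If $K$ stabilizes $\xi$, put $G(s)=s\lambda_1I+g(s\lambda_1)K$ with a large $\lambda_1>0$. Then $G'(0)=\lambda_1(I+TK)$, and (a), (b) and (c) follow from (\ref{beta}), (\ref{floq}) and (\ref{bound}), respectively.

Now let an admissible path be given. For large $n$ the path $P_nG(s)P_n$ is admissible too. Property (a) is clear. If (b) failed at points $s_n$, then (\ref{lim}) with $\tau_n=s_n$ and $Q_n=P_nG(s_n)P_n/s_n$ would contradict (a) or (b) for $G$. Property (c) follows from (\ref{bound}) and (\ref{lim}) with $\tau=1$. We may therefore take $G(s)$ to be $n\times n$ matrices.

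Choose $0=s_0<s_1<\dots<s_N=1$, and put $G_p=G(s_p)$ and $D_p=G_p-G_{p-1}$. We require that $\langle\rho,D_1\dot\xi\rangle\ne0$ and that
\begin{equation}
L+G_{p-1}+\sigma D_p\ \text{is invertible}
\label{disc}
\end{equation}
for all $p$ and all complex $|\sigma|\le1$, except $(p,\sigma)=(1,0)$. The requirements on $D_1$ hold for small $s_1$, by (a) and by (\ref{lim}) with $\tau=\sigma s_1$ and $Q=G(s_1)/s_1$. For $p\ge2$ it suffices that $\|D_p\|\,\|(L+G_{p-1})^{-1}\|<1$, which holds for every fine partition of $[s_1,1]$.

The control matrix is
\begin{equation}
K=\sum_{p=1}^N\sum_{i=1}^nk_p\,(\sqrt{\gamma_l}\,e_l+D_pe_i)(\sqrt{\gamma_l}\,e_l+e_i)^{\top},
\label{K}
\end{equation}
where
\[
k_p=\kappa^{N+1-p},\qquad l=\nu+(p-1)n+i,\qquad \nu\ge n.
\]
Each step of the path thus receives its own $n$ fast modes. We claim that for every sufficiently large $\kappa$ this matrix stabilizes $\xi$ once $\nu$ is large enough.

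First consider the function that will replace $gK$ in (\ref{floq}) as $\nu\to\infty$,
\begin{equation}
\Phi(g)=\sum_{p=1}^N\frac{k_pg}{1+k_pg}\,D_p .
\end{equation}
Its $p$th term is the transfer function of extended TDFC with memory parameter $k_p/(1+k_p)$. For large $\kappa$ we have
\begin{gather}
L+\lambda+\Phi(g(\lambda))\ \text{invertible on }\Omega\setminus\{0\},\label{red1}\\
\beta_0\equiv\Big\langle\rho,\Big(I+T\sum\nolimits_pk_pD_p\Big)\dot\xi\Big\rangle\ne0 .\label{red2}
\end{gather}
In (\ref{red2}) the term $p=1$ dominates. Suppose that (\ref{red1}) fails along a sequence $\kappa\to\infty$. The fractions in $\Phi$ have modulus at most one, so by (\ref{bound}) we may assume $\lambda\to\lambda_*\in\Omega$. We may also assume $k_pg\to z_p\in\mathbb C\cup\{\infty\}$ for every $p$.

If all $z_p$ are infinite, then $L+\lambda_*+G(1)$ is singular, contrary to (c). Otherwise $\lambda_*=0$. Let $p$ be the first index with $z_p$ finite; all later limits vanish. If $z_1\ne0$, then $L+G_{p-1}+\sigma D_p$ is singular for $\sigma=z_p/(1+z_p)$, contrary to (\ref{disc}). If $z_1=0$, take $\tau=k_1g$ in (\ref{lim}). Since $\lambda/g\to1/T$, we have $(\lambda+\Phi)/\tau\to D_1$, and hence $\langle\rho,D_1\dot\xi\rangle=0$, again a contradiction. This proves (\ref{red1}).

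Fix such a $\kappa$ and write $K=(E+b)k(E+c)^\top$. The operators $E$, $b$ and $c$ have the $nN$ columns $\sqrt{\gamma_l}e_l$, $D_pe_i$ and $e_i$, respectively, and $k$ is diagonal with entries $k_p$. Only $E$ depends on $\nu$, and $\Phi(g)=gb(1+gk)^{-1}kc^\top$. Let $u\ne0$ solve (\ref{floq}) with $\lambda\in\Omega\setminus\{0\}$. Put $Z=\partial_t+\Gamma+\lambda$ and
\[
v=gk(E+c)^\top u,\qquad y=u+Z^{-1}Ev .
\]
Since $c^\top Z^{-1}E=0$, substitution gives
\begin{align*}
(L+\lambda)y&=-(b+AZ^{-1}E)v,\\
(1+gkE^\top Z^{-1}E)v&=gk(E+c)^\top y .
\end{align*}
The operator $M=(1+gkE^\top Z^{-1}E)^{-1}k$ is diagonal. On the $j$th harmonic its entries are
\begin{equation}
k_p\left[1-\frac{gk_p\gamma_l}{\gamma_l+\lambda+\ii j\omega+gk_p\gamma_l}\right].
\label{M}
\end{equation}
The denominator has real part at least $\gamma_l$, so (\ref{M}) is bounded by $k_p(1+2k_p)$, uniformly in $\nu$, $j$ and $\lambda$. Thus $v=gM(E+c)^\top y$. It follows that $y\ne0$ and $(L+gQ_\nu)y=0$, where
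\begin{equation}
Q_\nu=\lambda/g+(b+AZ^{-1}E)M(E+c)^\top .
\label{Q}
\end{equation}

Suppose that such $\lambda$ exist along a sequence $\nu\to\infty$. From the definitions,
\begin{equation}
\|E^\top y\|\le\|(I-P_\nu)y\|_Y,\quad\|Z^{-1}Ev\|_Y\le\|v\| .
\label{tails}
\end{equation}
The last term of (\ref{Q}) is therefore uniformly bounded from $Y$ to $X$. By (\ref{bound}) we may assume $\lambda\to\lambda_*$ and $g\to g_*$. By (\ref{M}), $M\to(1+g_*k)^{-1}k$ strongly. By (\ref{tails}), $E^\top y_\nu\to0$ whenever $y_\nu$ converges in $Y$. For bounded $v_\nu$, the functions $Z^{-1}Ev_\nu$ are bounded in $Y$ and contain only modes above $\nu$. They tend weakly to zero in $Y$, so $AZ^{-1}Ev_\nu$ tends weakly to zero in $X$. Consequently
\[
Q_\nu\rightsquigarrow\lambda_*/g_*+b(1+g_*k)^{-1}kc^\top ,
\]
where $\lambda_*/g_*$ means $1/T$ if $\lambda_*=0$. Now (\ref{lim}) with $\tau=g_*$ contradicts (\ref{red1}) if $\lambda_*\ne0$, and (\ref{red2}) if $\lambda_*=0$. Finally, $\rho,\dot\xi\in Y$ and (\ref{tails}) give $\beta(K)\to\beta_0\ne0$. This proves (I), with all Floquet branches taken into account.

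We turn to (II). If all $C_{il}$ vanish, then $\beta(K)=0$ for every gain, which proves necessity. If the trivial FM of the free orbit is algebraically simple, then (\ref{ker}) holds and $\sum_iC_{ii}=T\beta(0)\ne0$. It remains to construct an admissible path when (\ref{ker}) holds and some $C_{il}\ne0$.

We first normalize $A$. The diagonal entries $A_{ii}(t)=S_{ii}(t)$ are uniformly bounded and equicontinuous. Along an infinite index set $\mathcal I$ they converge uniformly to a function $a_0+\dot\varphi(t)$, with $a_0$ constant and $\varphi$ periodic. Replace $L$ by $e^{-\varphi}Le^{\varphi}$, and $\dot\xi$ and $\rho$ by $e^{-\varphi}\dot\xi$ and $e^{\varphi}\rho$. This changes neither the $C_{il}$ nor the admissible paths, and it replaces $A$ by $A-\dot\varphi I$. We may thus assume that $A_{ii}(t)\to a_0$ along $\mathcal I$. By the hypothesis of (II), the new $A$ does not have period $T/2$.

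Take $B=e_ie_l^\top$ with $C_{il}\ne0$. By (\ref{lim}) there is $\delta>0$ such that $\tau B$ is regular for $0<|\tau|\le\delta$. Next take $G_b=(1+\max_t\|S\|)P_{n_0}$. For large $n_0$ we have $\re\langle u,(L+G_b)u\rangle\ge\|u\|^2$, so $G_b$ has property (c). It suffices to join one of the matrices $\pm\delta B$ to $G_b$ through regular gains. We do this with frequency-dependent gains first, and then remove the frequency dependence.

Let $\pi_j$ project onto the $j$th harmonic. For a large integer $n$ put $\Pi=P_n\sum_{|j|\le n}\pi_j$, and consider
\begin{equation}
R=\sum_{|j|\le n}R_j\pi_j,\quad R_j\in\mathbb C^{n\times n},\quad R_{-j}=\bar R_j .
\label{R}
\end{equation}
The norm of $(\partial_t+\Gamma)^{-1}(I-\Pi):X\to Y$ tends to zero as $n\to\infty$. Hence the compression $L_\perp$ of $L$ to the range of $I-\Pi$ is invertible, and $\|L_\perp^{-1}\|_{X\to Y}\to0$. Introduce the finite Schur complement
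\begin{equation}
\Sigma=\Pi L\Pi-\Pi AL_\perp^{-1}(I-\Pi)A\Pi .
\label{schur}
\end{equation}
Then $L+R$ is invertible exactly when the real polynomial $\chi(R)=\det(\Sigma+R)$ is nonzero. The key fact is that, for large $n$, \emph{each of the sets $\{\chi>0\}$ and $\{\chi<0\}$ is path connected}.

Let $q$ be the greatest common divisor of the $d\ge1$ for which the Fourier coefficient $\hat A_d$ is nonzero. Since $A$ does not have period $T/2$, some such $d$ is odd, and so $q$ is odd. Fix a finite set $\mathcal D$ of these $d$ with greatest common divisor $q$, and one nonzero entry of $\hat A_d$ for each $d\in\mathcal D$. By (\ref{schur}), the corresponding entry of the block $\Sigma_{j\pm d,j}$ differs from that of $-\hat A_{\pm d}$ by $o(1)$, uniformly in $j$. Thus, for large $n$,
\begin{equation}
\Sigma_{jj'}\ne0\quad\text{whenever}\quad|j-j'|\in\mathcal D .
\label{edge}
\end{equation}
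For large $n$ these pairs form a connected graph on the multiples of $q$ in $[-n,n]$. Indeed, translates of one fixed walk from $0$ to $q$ connect the vertices away from the ends, and the remaining vertices can step inward.

Since $A$ has period $T/q$, the matrix $\Sigma$ couples only harmonics congruent modulo $q$. As $q$ is odd, conjugation pairs off the nonzero residue classes, and
\[
\chi=\chi_0\,|\chi_1|^2\cdots|\chi_{(q-1)/2}|^2 .
\]
The factors depend on separate blocks of $R$. Apart from $\chi_0$, they are nonzero polynomials in free complex variables, so the complements of their zero sets are connected. Only $\chi_0$ needs further study.

Regarded as a polynomial in independent complex blocks $R_j$, $j\in q\mathbb Z$, the factor $\chi_0$ is irreducible. (This is a block form of a classical property of irreducible matrices \cite{schneider77}; connectivity plays a similar role in decentralized control \cite{corfmat76}.) Every variable has degree one in $\chi_0$, so in a factorization it occurs in one factor only. The leading homogeneous part is $\prod_j\det R_j$, and each $\det R_j$ is irreducible. A proper factorization would therefore divide the blocks into two nonempty groups. With $\Xi=\bigoplus_jR_j^{-1}$, the polynomial $\det(I+\Xi\Sigma)$ on this residue class would factor in the same way. Its logarithm would then have no terms mixing the two groups. But some pair (\ref{edge}) joins the groups, and it contributes the nonzero quadratic term $-\operatorname{tr}(\Xi_j\Sigma_{jj'}\Xi_{j'}\Sigma_{j'j})$.

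Write $\chi_0=\chi_0(R_0,R')$, where $R'$ collects the blocks with $0\ne j\in q\mathbb Z$. Let $\Sigma'+R'$ be the corresponding principal submatrix and $h(R')$ its determinant. Call $R'$ \emph{bad} if $\chi_0(\cdot,R')$ vanishes identically or if $\Sigma'+R'$ has corank at least two. In the first case all coefficients of $\chi_0(\cdot,R')$ vanish, and by irreducibility they have no common factor. In the second case $h$ and its first derivatives vanish. They have no common factor either, because $h$ is affine in each variable and so has no repeated factor. The bad set thus lies in a complex variety of codimension at least two. It therefore has real codimension at least two in the real space $R_{-j}=\bar R_j$.

Take two points with the same sign of $\chi_0$, and perturb them so that $h\ne0$ at both. Join their $R'$ components by a generic path of two segments. This path avoids the bad set and contains finitely many zeros of $h$. Between the zeros,
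\[
\chi_0=h(R')\det[R_0+\Sigma_0(R')]
\]
with a real continuous matrix $\Sigma_0$. Real matrices with a given sign of determinant form a connected set, so the points of the required sign over each such interval form a connected set.

At a zero of $h$ the corank is one. Elimination reduces $\chi_0$, up to a nonzero factor, to the determinant of $R_0+{\rm const}$ bordered by one row and one column with a zero corner. This determinant is either identically zero, which is excluded, or of degree $n-1\ge1$ in $R_0$. A nonconstant real polynomial that is affine in each variable takes both signs. A neighborhood of a point with the required sign then links the two adjacent intervals. This proves the key fact.

We apply it as follows. Since $\Pi\to I$ strongly, (\ref{lim}) shows that for large $n$ the polynomial $\chi(\tau B\Pi)$ has no zeros in $0<|\tau|\le\delta$. The kernel of $\Sigma$ is spanned by $\Pi\dot\xi$, and that of its adjoint by $\Pi\rho$. The derivative at $\tau=0$ is therefore a nonzero multiple of $\langle\Pi\rho,B\Pi\dot\xi\rangle$, which tends to $C_{il}/T\ne0$. Hence $\chi(\delta B\Pi)$ and $\chi(-\delta B\Pi)$ have opposite signs. By (\ref{lim}) again, for large $n$ the operator $L+(1-\theta)G+\theta G\Pi$ is invertible for $0\le\theta\le1$ and $G\in\{\pm\delta B,G_b\}$.

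Fix $n$, and choose $G_a=\pm\delta B$ so that $\chi(G_a\Pi)$ has the sign of $\chi(G_b\Pi)$. Moving from $G_a$ to $G_a\Pi$, then to $G_b\Pi$, and then to $G_b$, we obtain a continuous family of invertible operators $L+G(s)+R(s)$. It starts at $L+G_a$ and ends at $L+G_b$.

Next we replace $\pi_j$ in (\ref{R}) by $\varepsilon(\partial_t-\ii j\omega+\varepsilon)^{-1}$. The two operators differ in norm by at most $\varepsilon/\omega$, so invertibility persists for small $\varepsilon>0$. The term $Ry$ becomes $\sum_jR_jw_j$, where
\[
\dot w_j+(\varepsilon-\ii j\omega)w_j=\varepsilon P_ny .
\]
In real coordinates these filters have $r=n(2n+1)$ variables $w$. We get a continuous family of systems
\begin{equation}
(L+G)y+Uw=0,\qquad\dot w+Fw+Vy=0,
\label{ext}
\end{equation}
none of which has a nonzero $T$-periodic solution. The matrices $G$, $U$, $V$ and $F$ are real and time independent, and they involve only the first $n$ modes of $H$. At both ends $U=0$ and the eigenvalues of $F$ have positive real parts. We can therefore extend the family at each end by moving $(V,F)$ linearly to $(0,I)$.

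It remains to let modes of the system itself play the part of $w$. For fixed $l$, the sets $\{A(t)e_l\}$ and $\{A^*(t)e_l\}$ are compact in $H$. Hence $A_{il}(t)$ and $A_{li}(t)$ tend uniformly to zero as $i\to\infty$. For each $\nu\ge n$ we can thus choose, one after another, $r$ modes in $\mathcal I$ above $\nu$ such that the isometry $J:\mathbb R^r\to H$ with these columns satisfies
\begin{equation}
\|P_\nu AJ\|+\|P_\nu A^*J\|+\|J^\top AJ-a_0I\|\le1/\nu
\label{weak}
\end{equation}
for all $t$. Let $\bar\gamma$ be the largest damping rate of the chosen modes. Put $\Delta=\sum\max(\nu\bar\gamma-\gamma_i,0)\,e_ie_i^\top$, summed over the unchosen $i>\nu$; only finitely many terms are nonzero. We claim that for large $\nu$ all the matrices
\begin{equation}
\begin{split}
\mathcal G(s)={}&G+UJ^\top+JV+\Delta\\
&+J(F+a_0I-J^\top\Gamma J)J^\top
\end{split}
\label{lift}
\end{equation}
are regular.

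Otherwise, along a sequence $\nu\to\infty$ with convergent $s$, the operator $L+\mathcal G(s)$ has a null vector $y+Jw$ of unit norm in $X$, with $J^\top y=0$. Its components obey
\begin{align}
&\dot w+Fw+Vy=(J^\top AJ-a_0I)w+J^\top Ay,\label{weq}\\
&\dot y+(\Gamma+\Delta+G)y+Uw\nonumber\\
&\qquad\qquad=(I-JJ^\top)A(y+Jw).\label{yeq}
\end{align}
Put $\mathcal N^2=\langle y,(\Gamma+\Delta)y\rangle$. Then $\|(I-P_\nu)y\|\le\mathcal N(\nu\bar\gamma)^{-1/2}$, while $\|AJ\|$ and $\|A^*J\|$ are $O(\bar\gamma^{1/2})$. Together with (\ref{weak}), this gives
\[
|\langle y,AJw\rangle|+\|J^\top Ay\|=O(\nu^{-1}+\mathcal N\nu^{-1/2}).
\]
Pair (\ref{yeq}) with $y$ and take real parts. As $S$ is bounded, we find $\mathcal N^2=O(1+\mathcal N\nu^{-1/2})$, so $\mathcal N$ is bounded. The right side of (\ref{weq}) therefore tends to zero, and $\dot w$ is bounded in $L^2$. Moreover, $y$ is bounded in $Y$, and by (\ref{weak}) and (\ref{yeq}) each fixed component $\dot y_i$ is bounded in $L^2$. Hence a subsequence of $(y,w)$ converges in $L^2$. Its limit has norm one and solves (\ref{ext}) componentwise, with $y\in Y$ and thus $y\in W$. This contradiction proves the claim.

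The ends of (\ref{lift}) are joined to $G_a$ and $G_b$ in two moves. First raise $F$ linearly from $I$ to $J^\top\Gamma J-a_0I$, which removes the last term. During this move $U=V=0$, and $F\ge I$ for large $\nu$. The estimates for $y$ are unchanged, and pairing (\ref{weq}) with $w$ gives $w\to0$. Null vectors along a sequence $\nu\to\infty$ would thus converge to a null vector of $L+G_a$ or $L+G_b$, which is impossible. Then lower $\Delta$ linearly to zero. Since $\Delta\ge0$, the same compactness argument applies with no $w$ and with $y$ equal to the whole null vector. We have now joined $G_a$ to $G_b$ through regular matrices. Preceded by the segment from $0$ to $G_a$, this path is admissible, and (II) follows from (I).

The symmetry hypothesis in (II) cannot be dropped, because Nakajima's parity argument can survive in an invariant subspace (cf.\ \cite{wolff21,hoo17}). Let $f$ be odd and $\xi(t+T/2)=-\xi(t)$, so that $A$ has period $T/2$. Restrict $L$ to real $T/2$-periodic functions, a space that does not contain $\dot\xi$. Let $m_+$ count the positive eigenvalues of $-L$ there, with algebraic multiplicity. If $K$ stabilizes $\xi$, then $L+\lambda+g(\lambda)K$ is invertible on this space for all $\lambda\ge0$. At a large $\lambda=\lambda_1$, the bound (\ref{bound}) lets us shrink $K$ to zero. Thus $L(L+\lambda_1)^{-1}=I-\lambda_1(L+\lambda_1)^{-1}$ is homotopic to $I$ through invertible compact perturbations of $I$. Its Leray--Schauder index is $(-1)^{m_+}$, so $m_+$ is even. No constant gain works when $m_+$ is odd; an example is given below.

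The design can now be stated in four steps: (i) find an admissible path of PFC matrices; (ii) subdivide it so that (\ref{disc}) holds; (iii) increase $\kappa$ until (\ref{red1}) and (\ref{red2}) hold; (iv) form the matrix (\ref{K}) with large $\nu$. The first step is possible whenever any constant gain works, and the other three then always succeed.

For $m=1$, the branch coalescence sought in the first step of Ref.~\cite{pn13} already supplies a path. Precisely, let $B$ be a matrix with $\langle\rho,B\dot\xi\rangle\ne0$ such that $sB$ is regular for $0<s\le s_*$. Suppose that by $s=s_*$ the trivial and unstable FMs have merged into a complex pair, leaving no real FM in $[1,\infty)$. Then the ray $sB$, continued by $s_*B+\lambda I$ up to large $\lambda$, is admissible. When fast modes are available, the additional second-order inequality of Ref.~\cite{pn13} is not needed.

As a first example, take the Navier--Stokes equations in a smooth bounded domain of dimension two or three, with no-slip walls, steady forcing and a smooth periodic solution $\xi$. Let $\Gamma$ be the identity plus the viscous Stokes operator, and let $\mathsf P$ be the Leray projection. Then
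\[
Av=v-\mathsf P[(\xi\cdot\nabla)v+(v\cdot\nabla)\xi].
\]
The advection term is skew-symmetric and the other terms are bounded, so our assumptions hold. The velocity difference $\eta=\xi(t+T/2)-\xi(t)$ is nonzero for some $t$. Consider localized solenoidal wave packets $v$ of unit norm, supported where $\eta$ has a positive component along the wave vector. On these, $|((\eta\cdot\nabla)v,v)|$ grows linearly with the wave number. Hence $A(t+T/2)-A(t)$ is unbounded on $H$ and is not a multiple of the identity. By (II), \emph{every such periodic flow with an algebraically simple trivial FM is stabilized by (\ref{dfc}) with a constant matrix}. The same argument applies to the Kuramoto--Sivashinsky equation on odd periodic functions.

Next take an ordinary differential equation $\dot x=f(x)$. Append uncoupled passive variables $\dot w_i=-\gamma_iw_i$ with any prescribed rates $1\le\gamma_i\to\infty$, and let $\Gamma=I$ on the original variables, with the compensating linear term absorbed in $f$. The hypothesis of (II) now reads $Df(\xi(t+T/2))\not\equiv Df(\xi(t))$. The matrix (\ref{K}) involves finitely many $w_i$, and the rest can be discarded. The controlled system then has exactly the finite-dimensional form of Ref.~\cite{pn13}, and the added variables vanish on the UPO. For the Lorenz system the Jacobian determines the state, so the hypothesis always holds. All of its hyperbolic periodic orbits, however long and unstable, can be stabilized in this way.

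An admissible path can be written explicitly for the isochronous oscillator
\begin{equation}
\dot z=[\ii+\tfrac a2(|z|^2-1)]z,\qquad a>0,
\label{sl}
\end{equation}
with passive variables appended. Its orbit $e^{\ii t}$ has the arbitrarily large FM $e^{2\pi a}$. The orbit has the half-period symmetry, so we use (I). Let $G$ be multiplication of $z$ by $u+\ii v$, with $u$ and $v$ real. In the rotating frame, an FM of the PFC system equals one exactly when
\[
(\ii j+u-a)(\ii j+u)+v^2=0
\]
for some integer $j$. This forces $|G-a/2|^2=a^2/4+j^2$. Choose $\delta>0$ with $\delta(a+\delta)<1$. Go from $0$ to $-\delta$, and then along a semicircle centered at $a/2$ to $a+\delta$. At the end point the exponents are $-\delta$ and $-a-\delta$, so the path is admissible for every $a$. If instead we also append the unstable variable $\dot x_3=x_3$, the orbit remains hyperbolic but has $m_+=1$, and no constant gain stabilizes it.

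In conclusion, for systems with arbitrarily strongly damped modes we have determined when conventional TDFC can stabilize a periodic orbit, and we have given a matrix that does so. Outside the half-period symmetric case, neither the number, the parity nor the size of the unstable FMs is an obstacle. The method needs the fast modes, so it does not settle the case of a low-dimensional system to which nothing may be added. All modes in (\ref{K}) must be measured and actuated. The gains may be very large, and we have not estimated the thresholds for $\kappa$ and $\nu$, the convergence rate or the basin of attraction.

\end{document}
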